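\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the sharp fractional energy estimates]
{A short proof of the sharp energy estimates for nonlinear
fractional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp energy estimates of Cabr\'e and Cinti
for bounded global minimizers of $(-\Delta)^su=f(u)$ in $\re^n$, for every
$0<s<1$ and every nonlinearity $f$. The minimizer is compared with an
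explicit convex combination of itself and a constant. No gradient bound,
trace inequality or fractional Sobolev norm is used, and the resulting
constant stays bounded as $s\uparrow1$.

We also obtain elementary proofs of their two other main results: the same
estimate for monotone solutions in $\re^3$, and one-dimensional symmetry in
$\re^3$ when $1/2\le s<1$.
\end{abstract}

\maketitle

\section{Introduction and results}

This paper concerns the growth of the energy of bounded solutions to
\begin{equation}\label{eq1}
(-\Delta)^su=f(u)\quad\text{in }\re^n,
\end{equation}
where $0<s<1$ and $f\in C^{1,\gamma}(\re)$ with $\gamma>\max\{0,1-2s\}$.

Cabr\'e and Cinti found the optimal growth rate for global minimizers, first
for $s=1/2$ in \cite{CC1} and then for all $s$ in \cite{CC2}. They deduced
that, if $n=3$ and $s\ge1/2$, minimizers and monotone solutions depend on a
single variable. This is the fractional version of the theorem of Ambrosio
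and Cabr\'e \cite{AC}, and of Alberti, Ambrosio, and Cabr\'e \cite{AAC}, on a
conjecture of De Giorgi. The fractional problem in the plane is treated in
\cite{CSi2,SiV}. For double-well potentials there are further symmetry
results, for instance \cite{DFV,Sa} and, for the classical Allen--Cahn
equation, the recent preprints \cite{CFFFS,LLWWWW}. Here, as in \cite{CC2},
no structure is assumed on $f$.

We work with the extension of Caffarelli and Silvestre \cite{CS}. Set
$a=1-2s$ and $\re^{n+1}_+=\{(x,\lambda):x\in\re^n,\ \lambda>0\}$. The
\emph{$s$-extension} of a bounded continuous function $u$ is
$v(\cdot,\lambda)=P_s(\cdot,\lambda)*u$, where the Poisson kernel
$P_s(\cdot,\lambda)$ is positive and has integral one. Equation \eqref{eq1}
is then equivalent to
\begin{equation}\label{eq2}
\begin{cases}
\operatorname{div}(\lambda^a\nabla v)=0&\text{in }\re^{n+1}_+,\\
-d_s\lim_{\lambda\downarrow0}\lambda^a\partial_\lambda v=f(u)&\text{on }\re^n,
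\end{cases}
\qquad d_s=2^{2s-1}\frac{\Gamma(s)}{\Gamma(1-s)}.
\end{equation}
With $G'=-f$ and $C_R=B_R\times(0,R)$, the associated energy is
$$
\E_R(w)=\frac{d_s}{2}\int_{C_R}\lambda^a|\nabla w|^2\,dx\,d\lambda
+\int_{B_R}G(w(x,0))\,dx.
$$
Let $X$ be the space of continuous functions $w$ on $\overline{\re^{n+1}_+}$
that have a weak gradient with $\lambda^a|\nabla w|^2\in L^1(C_R)$ for all
$R$. Let $X_R$ consist of those with compact support in $B_R\times[0,R)$, and
put $X_c=\bigcup_R X_R$. Given a bounded $u$, we write
\begin{gather*}
I=[\inf u,\sup u],\qquad K=\sup u-\inf u,\\
c_u=\min_I G,\qquad \omega=\max_I G-\min_I G.
\end{gather*}
The extension $v$ takes its values in $I$.

\begin{defin}\label{def}
Let $u$ be bounded and continuous, with $s$-extension $v\in X$.
\begin{enumerate}
\item[a)] $u$ is a \emph{global minimizer} if $\E_R(v)\le\E_R(v+\xi)$ for all
$R>0$ and $\xi\in X_R$.
\item[b)] $u$ is a \emph{minimizer within its range} if the same inequality
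holds whenever, in addition, $v+\xi$ takes values in $I$.
\end{enumerate}
\end{defin}

A global minimizer in the sense of \cite{CC2} satisfies a), and a) implies
b). The main result is the following. It contains Theorem~1.2 of \cite{CC2},
because $K\le2\|u\|_{L^\infty}$ and $\omega\le K\|f\|_{L^\infty(I)}$.

\begin{teo}\label{main}
Let $n\ge1$ and $0<s<1$. Let $u$ be a bounded global minimizer of
\eqref{eq1}, or only a minimizer within its range, and let $v$ be its
$s$-extension. Then, for all $R\ge2$,
\begin{equation}\label{est}
\frac{d_s}{2}\int_{C_R}\lambda^a|\nabla v|^2\,dx\,d\lambda
+\int_{B_R}\{G(u)-c_u\}\,dx
\le C(n)\Big(\frac{K^2}{s}+\omega\Big)\Phi_s(R),
\end{equation}
where $C(n)$ depends only on $n$ and
$$
\Phi_s(R)=R^{n-2s}\int_{1/R}^1\rho^{-2s}\,d\rho
=R^{n-1}\int_1^R\lambda^{-2s}\,d\lambda.
$$
In particular, the left-hand side of \eqref{est} is at most $CR^{n-2s}$ if
$s<1/2$, $CR^{n-1}\log R$ if $s=1/2$, and $CR^{n-1}$ if $s>1/2$, with $C$
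depending only on $n$, $s$, $K$, and $\omega$.
\end{teo}

For the optimality of these rates we refer to \cite{CC2}. The next two
statements contain Theorems~1.4 and~1.5 of that paper.

\begin{teo}\label{monot}
Let $n=3$ and $0<s<1$. Let $u$ be a bounded solution of \eqref{eq1} with
$\partial_eu>0$ in $\re^3$ for some unit vector $e$. Then $u$ is a minimizer
within its range, and therefore satisfies \eqref{est}.
\end{teo}

\begin{teo}\label{sym}
Let $n=3$ and $1/2\le s<1$. Let $u$ be a bounded global minimizer of
\eqref{eq1}, or a bounded solution with $\partial_eu>0$ in $\re^3$ for some
unit vector $e$. Then $u(x)=g(\nu\cdot x)$ for some $\nu\in\re^3$ and
$g:\re\to\re$.
\end{teo}

The proof of the energy estimate in \cite{CC2} takes as competitor the
solution of a Dirichlet problem. Its energy is controlled by means of a
weighted extension theorem, a bound for weighted fractional norms on
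$\partial C_R$, and three pointwise gradient estimates for $v$.

The simplest earlier proof that we know is due to Savin and Valdinoci
\cite[Theorem~1.3]{SV1}; see also \cite[Section~3]{CV}. It deals with the
Gagliardo energy and with a potential whose wells are the endpoints of the
range. The competitor is $\min\{u,\psi\}$ for a radial function $\psi$. The
interactions are split according to the contact set, and the long-range ones
are bounded by a separate argument. To arrive at \eqref{est} in this way one
must also identify the two notions of minimizer \cite[Section~2]{DFV} and
transfer the bound to the extension \cite[Lemma~5.6]{CSe}.

Our proof has none of these steps. Take $\tau\in I$ with $G(\tau)=c_u$ and a
cut-off function $0\le\eta\le1$. The competitor is
$$
w=(1-\eta^2)\,v+\eta^2\tau,
$$
and the Cauchy--Schwarz inequality gives
$$
|\nabla w|^2\le(1-\eta^2)|\nabla v|^2+4K^2|\nabla\eta|^2.
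$$
The coefficient of $|\nabla v|^2$ never exceeds one. Hence the energy of $v$
in the transition region cancels in the comparison, and we never have to
estimate it. What remains is the Dirichlet integral of an explicit function
$\eta$. The same competitor also shortens the proof for the Gagliardo energy;
see Remark~\ref{gagliardo}.

Both ingredients have precedents. Interpolating with a constant is the
classical way to obtain Caccioppoli inequalities for minimizers; see
\cite{GiGi}. A conical cut-off with gradient of order $1/(1+\lambda)$ is used
by Savin in \cite[Lemma~5.3]{Sa} to glue a minimizer to a one-dimensional
solution, and there the energy in the transition region is estimated
separately. Our observation is that, with the weight $\eta^2$, these two
devices prove the whole of Theorem~\ref{main}.

For Theorem~\ref{monot} we keep the strategy of \cite{AAC,CC2} and classify
the two limits of $u$ at infinity. As in \cite{DFV}, the minimality of $u$ is
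then inherited from these limits. That a monotone solution minimizes between
its limits is known, either by calibrations \cite{AAC,CEF} or by sliding
\cite{CSi2,CC2}. We prove it by cutting the competitor into thin slices
(Proposition~\ref{slices}), a discrete form of the Weierstrass field argument.
It requires no existence theory and no Hopf lemma, and it also makes the
Hamiltonian estimates of \cite{CSi1}, used in \cite{CC2}, unnecessary.

\begin{oss}\label{facts}
The proof of Theorem~\ref{main} uses only Definition~\ref{def}. For
Theorems~\ref{monot} and~\ref{sym} we use two standard facts about a bounded
solution $u$ of \eqref{eq1}. First, $u\in C^{2,\beta}(\re^n)$ for some
$\beta\in(0,1)$, with finite global norm \cite[Lemma~4.4]{CSi1}. Second, its
extension $v$ belongs to $X$ and solves \eqref{eq2} weakly (see \cite{CS} and
\cite[Sections~3 and~4]{CSi1}):
\begin{equation}\label{weak}
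\D(v,\xi):=d_s\int_{\re^{n+1}_+}\lambda^a\nabla v\cdot\nabla\xi\,dx\,d\lambda
=\int_{\re^n}f(u)\,\xi\,dx\quad\text{for all }\xi\in X_c.
\end{equation}
(One passes from smooth $\xi$ to $X_c$ by even reflection and mollification.)
In integrals over subsets of $\re^n$, functions are evaluated at $\lambda=0$.
\end{oss}

The remaining sections are arranged as follows:
\begin{itemize}
\item Section 2 contains the complete proof of Theorem~\ref{main}.
\item Section 3 gives a Liouville type result for stable solutions.
\item Section 4 treats monotone solutions and proves Theorem~\ref{monot}.
\item Section 5 deduces Theorem~\ref{sym}.
\end{itemize}

\section{Energy estimate for global minimizers}

Let $T(t)=\min\{1,\max\{t,0\}\}$. For $R\ge2$ define the Lipschitz function
$$
\eta(x,\lambda)=T\Big(\frac{3R+1-|x|-\lambda}{1+\lambda}\Big).
$$
It equals $1$ in the cone $\{|x|+2\lambda\le3R\}$, which contains $C_R$. It
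vanishes outside the cone $\{|x|+\lambda<3R+1\}$, so that $\eta\in X_{4R}$.

\begin{lem}\label{cutoff}
We have
$$
d_s\int_{\re^{n+1}_+}\lambda^a|\nabla\eta|^2\,dx\,d\lambda
\le\frac{C(n)}{s}\,\Phi_s(R)
\quad\text{and}\quad R^{n-1}\le2\Phi_s(R).
$$
\end{lem}

\begin{proof}
On $\{0<\eta<1\}$ we have $|\nabla_x\eta|=1/(1+\lambda)$ and
$|\partial_\lambda\eta|=(1+\eta)/(1+\lambda)$, while $\nabla\eta=0$ almost
everywhere else. The section of this set at height $\lambda$ is
$\{3R-2\lambda<|x|<3R+1-\lambda\}$, whose measure is at most
$C(n)R^{n-1}(1+\lambda)$. Therefore
\begin{align*}
\int_{\re^{n+1}_+}\lambda^a|\nabla\eta|^2\,dx\,d\lambda
&\le C(n)R^{n-1}\int_0^{4R}\frac{\lambda^{1-2s}}{1+\lambda}\,d\lambda\\
&\le C(n)R^{n-1}\Big(\frac1{2(1-s)}+\int_1^{4R}\lambda^{-2s}\,d\lambda\Big).
\end{align*}
Put $J=\int_1^R\lambda^{-2s}d\lambda$. Then
$J\ge\int_1^2\lambda^{-2}d\lambda=1/2$, which is the second claim. Also
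$\int_1^{4R}\lambda^{-2s}d\lambda\le7J$, since the integrand decreases and
$4R-1\le7(R-1)$. So the last bracket is at most $8J/(1-s)$. Finally,
$$
\frac{d_s}{1-s}=\frac{2^{2s-1}\,\Gamma(1+s)}{s\,\Gamma(2-s)}\le\frac4s,
$$
because $1/2\le\Gamma\le1$ on $[1,2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Subtracting a constant from $G$, we may assume $c_u=0$. Thus
$0\le G\le\omega$ on $I$, and $G(\tau)=0$ for some $\tau\in I$. The function
$$
w=(1-\eta^2)\,v+\eta^2\tau
$$
takes values in $I$ and $w-v\in X_{4R}$. Hence $\E_{4R}(v)\le\E_{4R}(w)$.

Since $\nabla w=(1-\eta^2)\nabla v+2\eta(\tau-v)\nabla\eta$ and
$|\tau-v|\le K$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{key}
|\nabla w|^2\le\big((1-\eta^2)|\nabla v|+\eta\cdot2K|\nabla\eta|\big)^2
\le(1-\eta^2)|\nabla v|^2+4K^2|\nabla\eta|^2.
\end{equation}
Here $1-\eta^2$ vanishes in $C_R$ and is at most one elsewhere. On
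$\{\lambda=0\}$ we have $G(w)=0$ in $B_{3R}$, $G(w)\le\omega$ in
$B_{3R+1}\setminus B_{3R}$, and $G(w)=G(u)$ outside $B_{3R+1}$. As
$G(u)\ge0$, it follows that
\begin{align*}
\E_{4R}(v)\le\E_{4R}(w)&\le\E_{4R}(v)-\E_R(v)\\
&\quad+2K^2d_s\int_{\re^{n+1}_+}\lambda^a|\nabla\eta|^2\,dx\,d\lambda
+\omega\,|B_{3R+1}\setminus B_{3R}|.
\end{align*}
Cancel the finite quantity $\E_{4R}(v)$ and apply Lemma~\ref{cutoff}. This
gives \eqref{est}.
\end{proof}

\begin{oss}
Only the continuity of $G$ was used. The order of the real line played no
role either: the proof applies word for word to vector-valued minimizers, if
$I$ denotes the closed convex hull of the range and $K$ its diameter.
\end{oss}

\begin{oss}\label{gagliardo}
Let $c_u=0$, and suppose instead that $u$ has finite energy and minimizes,
with its own exterior values, the functional
$$
\mathcal F_\Omega(u)=\frac14\iint_{\re^{2n}\setminus(\Omega^c\times\Omega^c)}
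\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy+\int_\Omega G(u)\,dx
$$
in $\Omega=B_{R+1}$, where $R\ge2$. Take $\eta(x)=T(R+1-|x|)$ and
$w=(1-\eta^2)u+\eta^2\tau$. With $m=\max\{\eta(x),\eta(y)\}$ we have
$$
|w(x)-w(y)|\le(1-m^2)|u(x)-u(y)|+m\cdot2K|\eta(x)-\eta(y)|,
$$
which we square as in \eqref{key}. Since $m=1$ as soon as one of $x,y$ lies
in $B_R$, the same cancellation gives, long-range interactions included,
$$
\mathcal F_{B_R}(u)\le K^2\int_{\re^n}
\frac{\|\eta(\cdot+h)-\eta\|_{L^2}^2}{|h|^{n+2s}}\,dh
+\omega\,|B_{R+1}\setminus B_R|.
$$
The function $\eta(\cdot+h)-\eta$ is bounded by $\min\{|h|,1\}$ and has $L^1$
norm at most $C(n)R^{n-1}\min\{|h|,R\}$. So the integral is at most
$C(n,s)\Phi_s(R)$, and we recover \cite[Theorem~1.3]{SV1}.
\end{oss}

\section{A Liouville type result for stable solutions}

Let $u$ be a bounded solution of \eqref{eq1} and $v$ its extension. For
$\psi\in X$ and $\xi\in X_c$ set
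$$
Q_u(\psi,\xi)=\D(\psi,\xi)-\int_{\re^n}f'(u)\,\psi\,\xi\,dx.
$$
The solution is \emph{stable} if $Q_u(\xi,\xi)\ge0$ for all $\xi\in X_c$.

If $\psi\in X$ and $\theta$ is Lipschitz with compact support, expanding the
square gives
\begin{equation}\label{ident}
\D(\theta\psi,\theta\psi)=\D(\psi,\theta^2\psi)
+d_s\int_{\re^{n+1}_+}\lambda^a\psi^2|\nabla\theta|^2\,dx\,d\lambda.
\end{equation}
We will use the functions $\theta_R=T(2-\max\{|x|,\lambda\}/R)$. They equal
$1$ in $C_R$, vanish outside $C_{2R}$, and satisfy $|\nabla\theta_R|\le1/R$.

\begin{lem}\label{cacc}
There is a constant $C$ such that
$\int_{C_R}\lambda^a|\nabla v|^2\,dx\,d\lambda\le CR^n$ for all $R\ge1$.
Moreover, for every unit vector $e\in\re^n$, the derivative $v_e$ belongs to
$X$ and $Q_u(v_e,\xi)=0$ for all $\xi\in X_c$.
\end{lem}

\begin{proof}
Suppose that $\psi\in X$ satisfies $\D(\psi,\xi)=\int_{\re^n}q\,\xi\,dx$ for
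all $\xi\in X_c$, with $|\psi|\le M$ and $|q|\le M$. Then \eqref{ident} with
$\theta=\theta_R$ gives
\begin{equation}\label{crude}
\int_{C_R}\lambda^a|\nabla\psi|^2\,dx\,d\lambda
\le C(n,s)M^2(R^n+R^{n-2s}).
\end{equation}
The choice $\psi=v$ proves the first claim.

Next let $\psi_h=(v(x+he,\lambda)-v(x,\lambda))/h$. It satisfies the above
equation with $q_h=(f(u(x+he))-f(u(x)))/h$. By Remark~\ref{facts} and the
Poisson formula, $\psi_h\to v_e=P_s*u_e$ and $q_h\to f'(u)u_e$ uniformly as
$h\to0$, and both limits are bounded and continuous. By \eqref{crude},
$\nabla\psi_h$ is bounded in $L^2(C_R,\lambda^a)$ for each $R$. Hence it
converges weakly to $\nabla v_e$, and the equation passes to the limit.
\end{proof}

Results of the following type go back to \cite{BCN,GG,AC}, and to Moschini
\cite{Mo} for the logarithmic factor; fractional versions appear in
\cite{CSi1,CSi2,SiV}. In the spirit of \cite{SV2}, we show that every
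directional derivative has a sign.

\begin{prop}\label{liouville}
Let $u$ be a bounded stable solution of \eqref{eq1} in $\re^n$ such that
\begin{equation}\label{growth}
\int_{C_R}\lambda^a|\nabla v|^2\,dx\,d\lambda\le CR^2\log R
\quad\text{for all }R\ge2.
\end{equation}
Then $u(x)=g(\nu\cdot x)$ for a unit vector $\nu$ and a nondecreasing,
possibly constant, function $g$.
\end{prop}

\begin{proof}
Fix a unit vector $e$ and let $\psi=\max\{v_e,0\}$. For integers
$1\le k\le N$ put
$$
\theta=\frac1S\sum_{j=k}^N\frac{\theta_{2^j}}{j},\qquad
S=\sum_{j=k}^N\frac1j,
$$
so that $\theta=1$ in $C_{2^k}$. By Lemma~\ref{cacc},
$Q_u(\psi,\theta^2\psi)=Q_u(v_e,\theta^2\psi)=0$. The gradients of the
functions $\theta_{2^j}$ are carried by the disjoint sets
$C_{2^{j+1}}\setminus C_{2^j}$. Thus \eqref{ident} and \eqref{growth} give
$$
Q_u(\theta\psi,\theta\psi)
=d_s\int_{\re^{n+1}_+}\lambda^a\psi^2|\nabla\theta|^2\,dx\,d\lambda
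\le\frac{C}{S^2}\sum_{j=k}^N\frac{4^{j+1}(j+1)}{j^2\,4^j}\le\frac CS.
$$

Let $\xi$ be smooth with compact support in the open half-space, and fix $k$
so that this support lies in $C_{2^k}$. The form $Q_u$ is nonnegative on
$X_c$, so it obeys the Cauchy--Schwarz inequality:
$$
\D(\psi,\xi)^2=Q_u(\theta\psi,\xi)^2\le\frac CS\,Q_u(\xi,\xi).
$$
As $N\to\infty$ we have $S\to\infty$, and so $\D(\psi,\xi)=0$. Hence $\psi$
is a nonnegative solution of $\operatorname{div}(\lambda^a\nabla\psi)=0$ in
the open half-space, where the equation is elliptic with smooth coefficients.
By the strong maximum principle, either $v_e\le0$ throughout $\re^{n+1}_+$ or
$v_e>0$ throughout $\re^{n+1}_+$.

If $\nabla_xv\equiv0$, then $u$ is constant. Otherwise choose
$z\in\re^{n+1}_+$ with $\nabla_xv(z)\ne0$ and let
$\nu=\nabla_xv(z)/|\nabla_xv(z)|$. Then $v_\nu>0$ in $\re^{n+1}_+$. If
$e\perp\nu$, both $v_e$ and $v_{-e}$ vanish at $z$. Hence both are
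nonpositive, that is, $v_e\equiv0$. Letting $\lambda\downarrow0$ finishes the
proof.
\end{proof}

\section{Energy estimate for monotone solutions in $\re^3$}

In this section $u_k$, $u_\pm$, $\underline u$, $\overline u$ denote bounded
solutions of \eqref{eq1}, and $v_k$, $v_\pm$, $\underline v$, $\overline v$
their extensions. Since $P_s>0$, inequalities between solutions carry over to
their extensions.

We write $u_-\preceq u_+$ if, for all $R>0$ and $\delta>0$, there is a finite
chain of bounded solutions
\begin{equation}\label{chain}
u_-=u_0\le u_1\le\dots\le u_N=u_+\ \text{ in }\re^n,\qquad
u_k-u_{k-1}\le\delta\ \text{ in }B_R.
\end{equation}
This relation is transitive. The next two results hold in every dimension.

\begin{prop}\label{slices}
Assume that $u_-\preceq u\preceq u_+$. Then $\E_R(v)\le\E_R(w)$ whenever
$w-v\in X_R$ and $v_-\le w\le v_+$.
\end{prop}

\begin{proof}
Given $\delta>0$, choose a chain \eqref{chain} with $N\ge1$ and $u_j=u$ for
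some $j$. Cut $w$ into the slices
$$
w_k=\max\{v_{k-1},\min\{w,v_k\}\},\qquad k=1,\dots,N.
$$
On the set where $v_{i-1}\le w\le v_i$, the list $w_1,\dots,w_N$ reads
$v_1,\dots,v_{i-1},w,v_i,\dots,v_{N-1}$. Two Sobolev functions have the same
gradient almost everywhere on the set where they agree. Therefore
\begin{equation}\label{sum1}
\sum_{k=1}^N\E_R(w_k)=\E_R(w)+\sum_{k=1}^{N-1}\E_R(v_k).
\end{equation}
Let $v_k^*$ be the slices of $v=v_j$ itself, namely $v_k^*=v_k$ for $k\le j$
and $v_k^*=v_{k-1}$ for $k>j$. Then
\begin{equation}\label{sum2}
\sum_{k=1}^N\E_R(v_k^*)=\E_R(v)+\sum_{k=1}^{N-1}\E_R(v_k).
\end{equation}

The difference $\xi_k=w_k-v_k^*$ vanishes wherever $w=v$, so $\xi_k\in X_R$.
Also $|\xi_k|\le v_k-v_{k-1}$. Let $L$ be the maximum of $|f'|$ on
$[\inf u_-,\sup u_+]$. Each $v_k^*$ is a solution, so \eqref{weak} and
Taylor's formula give
\begin{align*}
\E_R(w_k)-\E_R(v_k^*)
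&=\tfrac12\D(\xi_k,\xi_k)
+\int_{B_R}\{G(v_k^*+\xi_k)-G(v_k^*)-G'(v_k^*)\xi_k\}\,dx\\
&\ge-\frac L2\int_{B_R}\xi_k^2\,dx
\ge-\frac{L\delta}2\int_{B_R}(u_k-u_{k-1})\,dx.
\end{align*}
Summing over $k$ and using \eqref{sum1} and \eqref{sum2}, we obtain
$$
\E_R(w)-\E_R(v)\ge-\frac{L\delta}2\int_{B_R}(u_+-u_-)\,dx.
$$
Now let $\delta\to0$.
\end{proof}

\begin{lem}\label{limits}
Let $u$ be a bounded solution with $\partial_eu\ge0$, and set
$u^t(x)=u(x+te)$. As $t\to-\infty$ and $t\to+\infty$, the functions $u^t$
converge locally uniformly to bounded solutions $\underline u$ and
$\overline u$, and $\underline u\preceq u\preceq\overline u$. If
$\partial_eu>0$, then $u$ is stable.
\end{lem}

\begin{proof}
The family $u^t$ is monotone in $t$ and bounded in $C^{2,\beta}(\re^n)$. It
therefore converges in $C^2_{\rm loc}$, and dominated convergence in the
integral defining $(-\Delta)^s$ shows that the limits solve \eqref{eq1}.
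Given $R$ and $\delta$, choose $h>0$ with $h\|\nabla u\|_{L^\infty}\le\delta$.
For $N$ large, all steps of the chain
$$
\underline u\le u^{-Nh}\le\dots\le u^{-h}\le u\le u^h\le\dots\le u^{Nh}
\le\overline u
$$
are at most $\delta$ in $B_R$. Hence
$\underline u\preceq u\preceq\overline u$.

If $\partial_eu>0$, then $\underline v<v<\overline v$ in the closed
half-space, and the three functions are continuous. So, for $\xi\in X_R$ and
$|\varepsilon|$ small, $v+\varepsilon\xi$ lies between $\underline v$ and
$\overline v$. By Proposition~\ref{slices}, the function
$\varepsilon\mapsto\E_R(v+\varepsilon\xi)$ has a local minimum at $0$. Its
second derivative there is $Q_u(\xi,\xi)$, which is thus nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monot}]
After a rotation, $e=e_3$. Let $\underline u$ and $\overline u$ be as in
Lemma~\ref{limits}. They do not depend on $x_3$, and so they solve
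\eqref{eq1} in $\re^2$.

We check that $\overline u$ is stable in $\re^2$. By Lemma~\ref{limits}, $u$
and its translates are stable in $\re^3$. By locally uniform convergence, so
is $\overline u$. Test this stability with
$\ell^{-1/2}\chi(x_3/\ell)\,\xi(x_1,x_2,\lambda)$, where
$\chi\in C_c^\infty(\re)$ and $\int\chi^2=1$. The result is the
two-dimensional form $Q_{\overline u}(\xi,\xi)$ plus a term of order
$\ell^{-2}$. Letting $\ell\to\infty$ proves the claim.

By Lemma~\ref{cacc} with $n=2$, the extension of $\overline u$ satisfies
\eqref{growth}. Proposition~\ref{liouville} then gives
$\overline u(x)=g(\nu\cdot x)$ with $g$ nondecreasing, and clearly
$\sup g=\sup u$. Apply Lemma~\ref{limits} to $\overline u$, seen again as a
solution in $\re^3$, in the direction $\nu$. It shows that the constant
$\sup u$ is a solution and that $\overline u\preceq\sup u$. In the same way
$\inf u\preceq\underline u$. Altogether,
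$$
\inf u\preceq\underline u\preceq u\preceq\overline u\preceq\sup u.
$$
By Proposition~\ref{slices}, $u$ is a minimizer within its range, and
Theorem~\ref{main} gives \eqref{est}.
\end{proof}

\section{1-D symmetry in $\re^3$}

\begin{proof}[Proof of Theorem \ref{sym}]
A global minimizer is a stable solution, by the first and second variation of
$\E_R$. A monotone solution is stable by Lemma~\ref{limits}. In both cases
\eqref{est} holds, by Theorem~\ref{main} or Theorem~\ref{monot}. For $n=3$
and $s\ge1/2$,
$$
\Phi_s(R)=R^2\int_1^R\lambda^{-2s}\,d\lambda\le R^2\log R.
$$
Since $G(u)-c_u\ge0$, condition \eqref{growth} is satisfied, and
Proposition~\ref{liouville} shows that $u$ depends on one variable only.
\end{proof}

\end{document}
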